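\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Closed-form Baxter kernels]{Closed-form Baxter kernels for hyperbolic Calogero--Moser systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperbolic Calogero--Moser system of type $A$ has a Baxter $Q$-operator with an elementary kernel. We prove that, for non-integral couplings, this happens for no other irreducible root system of rank at least two. In the exceptional types, no non-zero bounded operator commuting with the Hamiltonian has an elementary kernel. In the remaining classical types, elementary kernels cannot carry a spectral parameter. In type $A_{N-1}$, $N\neq 2,4$, we show that the known kernel is essentially unique.
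\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The $Q$-operator goes back to Baxter's solution of the eight vertex model \cite{Bax72}. For many-body systems it is useful above all when it is an integral operator with a kernel in closed form. Pasquier and Gaudin \cite{PG92} found such a kernel for the periodic Toda chain, and Kuznetsov, Mangazeev and Sklyanin \cite{KMS03} found one for the trigonometric Calogero--Moser system. Following \cite{KS98}, one asks for a family $\cQ_z$ such that
\begin{enumerate}
\item each $\cQ_z$ commutes with the quantum integrals;
\item the members of the family commute with each other;
\item the eigenvalues obey an ordinary difference equation in $z$.
\end{enumerate}
Halln\"as \cite{Hal23} constructed such a family for the hyperbolic system of type $A$, and suggested that his method might apply to other root systems. In this paper we determine for which root systems a kernel of the same kind can exist.

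Let $R$ be an irreducible, possibly non-reduced, root system of rank at least two. It spans a Euclidean space $V$, and $W$ denotes its Weyl group. Given $W$-invariant couplings $k_\alpha\in\C$, with $k_{2\alpha}=0$ when $2\alpha\notin R$, the Hamiltonian is
\begin{equation}\label{H}
H=-\Delta_x+U(x),\qquad U(x)=\sum_{\alpha\in R_+}\frac{k_\alpha(k_\alpha+2k_{2\alpha}-1)(\alpha,\alpha)}{4\sinh^2((\alpha,x)/2)}.
\end{equation}
For an indivisible root $\alpha$ we put $g_\alpha=k_\alpha+k_{2\alpha}$. We call $k$ \emph{non-integral} if no $g_\alpha$ is an integer.

By a \emph{partner} we mean an operator on a second Euclidean space $V'$ of the form
\[
H'=-\Delta_y+U'(y),\qquad U'(y)=c_0+\sum_j\frac{c_j}{\sinh^2\big(((\nu_j,y)+d_j)/2\big)}.
\]
Here the sum is finite, $c_j,d_j\in\C$, and the $\nu_j$ are arbitrary non-zero vectors in a lattice $L'\subset V'$. Every hyperbolic Calogero--Moser Hamiltonian is a partner; in that case we take $L'$ to be the root lattice. A \emph{kernel function} is a solution of
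\begin{equation}\label{KId}
H_xK(x,y)=H'_yK(x,y).
\end{equation}
It has \emph{finite rank} if it is a finite sum $\sum_i a_i(x)b_i(y)$. Property (1) makes the kernel of a $Q$-operator a kernel function for $H'=H$.

The basic example has $R=A_{N-1}$, $k_\alpha=g$ and $\sum x_i=\sum y_i=0$. For each $c\in\C$,
\begin{equation}\label{Qc}
Q_c(x,y)=\frac{\prod_{i<j}\big[4\sinh\frac{x_i-x_j}2\sinh\frac{y_i-y_j}2\big]^{g}}{\prod_{i,j}\big[2\cosh\frac{x_i-y_j+c}{2}\big]^{g}}
\end{equation}
is a kernel function for $H'=H$, by an identity of Langmann \cite{Lan00}. The kernel in \cite{Hal23} is $e^{\ii Nzc}Q_c$, where $c$ is the difference of the two centres of mass.

To say what closed form means, we call a finite linear combination of functions $e^{(\mu,x)-(\nu,y)}$, with $\mu\in\mathbb QR$ and $\nu\in\mathbb QL'$, an \emph{exponential polynomial}. A quotient of two of these is called \emph{rational}. A \emph{product} is a branch of a function
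\begin{equation}\label{prod}
K=\exp(\ell+r)\prod_{j=1}^n f_j^{m_j},
\end{equation}
where $\ell$ is a complex linear form, $r$ is rational, the $f_j$ are non-zero exponential polynomials and $m_j\in\C$. These are the hyperexponential functions, whose logarithmic derivatives are rational. A function is \emph{elementary} if it is a finite sum of products. We assume nothing about the shape of the $f_j$, and no symmetry.

Our first theorem concerns the exceptional root systems.

\begin{theorem}\label{Thm:Exc}
Let $k$ be non-integral. Every elementary kernel function has finite rank in each of the following cases.
\begin{itemize}
\item[(a)] $R$ is of type $F_4$, $E_6$, $E_7$ or $E_8$, and $H'$ is any partner.
\item[(b)] $R$ is of type $G_2$, and $H'$ is the Hamiltonian \eqref{H} of an irreducible root system of rank at least two, with non-integral couplings.
\end{itemize}
\end{theorem}

Since the partner in (a) is arbitrary, the theorem also excludes elementary kernels of infinite rank that change the couplings or lower the rank. Kernels of the latter kind drive the recursive construction of eigenfunctions in type $A$ \cite{HR15}.

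For the classical root systems, elementary kernel functions of infinite rank do exist when the couplings of $H$ and $H'$ are suitably related \cite{HL10,KNS09}. The question there is whether they can depend on a parameter.

\begin{theorem}\label{Thm:Rig}
Let $k$ be non-integral and $H'=H$.
\begin{itemize}
\item[(a)] If $R$ is not of type $A$, there is a countable set of products such that every elementary kernel function is a finite linear combination of their branches.
\item[(b)] Let $R=A_{N-1}$ with $N\geq3$, $N\neq4$. Every kernel function that is a product, and not of finite rank, is a rational function times $Q_c(x,\pm y)^{\pm1}$ for some $c\in\C$ and some choice of the two signs.
\end{itemize}
\end{theorem}

We turn to operators. Let $k\geq0$ and let $G\subset V$ be an open Weyl chamber. By Opdam's Plancherel theorem \cite{Opd95}, the hypergeometric Fourier transform gives a unitary operator on $L^2(G)$ that takes the quantum integrals to multiplication by $W$-invariant polynomials in $p\in G$. It takes $H$ to multiplication by $(p,p)$. This defines a self-adjoint extension of $H$ on $C_0^\infty(G)$, and the extension has no eigenvectors. For $a>0$, $0\neq\omega\in V$ and $z\in\R$, let $\cQ_z$ be the bounded operator corresponding to multiplication by
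\begin{equation}\label{phi}
\phi_z(p)=\prod_{\varpi\in W\omega}\Gamma\big(a+\ii(\varpi,p)-\ii z\big)\Gamma\big(a-\ii(\varpi,p)+\ii z\big).
\end{equation}
Exactly as in \cite{Hal23}, this family has Properties (1)--(3). So abstract $Q$-operators exist for every root system, and what is at stake is the form of the kernel.

We say that a bounded operator on $L^2(G)$ has an \emph{elementary kernel} if it acts on $C_0^\infty(G)$ by a kernel that is real analytic on $G\times G$ and elementary near some point.

\begin{theorem}\label{Thm:QOp}
Let $k\geq0$ be non-integral, and let $\mathcal E$ be the space of bounded operators on $L^2(G)$ that commute with all $e^{\ii tH}$ and have an elementary kernel.
\begin{itemize}
\item[(a)] If $R$ is exceptional, then $\mathcal E=0$.
\item[(b)] If $R$ is not of type $A$, then $\mathcal E$ has at most countable dimension, and every weakly real analytic family $\cQ^{(c)}\in\mathcal E$, $c\in\R$, spans a finite-dimensional space. In particular, $\cQ_z\in\mathcal E$ for at most countably many $z>0$, and the family $\cQ_z$ is not of the form $\int e^{\ii zc}\cQ^{(c)}dc$.
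\end{itemize}
\end{theorem}

The proofs regard \eqref{KId} as an ultrahyperbolic equation. Apart from the poles of the potential, a solution can be singular only on characteristic hypersurfaces. In the present setting these are ruled by straight lines, along which the leading singularity is constant. For a product, this means that two singular hypersurfaces can cross each other's rulings only on a pole of the potential. Non-integrality forces the singular set to be $W$-invariant, and we end up with a condition that very few Weyl group orbits satisfy.

The closest earlier work that we know is that of Sergeev and Veselov \cite{SV04}. They start from the generalised root system of a Lie superalgebra and obtain a deformed Calogero--Moser operator with an eigenfunction of product form. Our results go in the opposite direction, since we start from an arbitrary product. The transport equation that we use is classical \cite{Had23}, and our crossing rule resembles the locus equations of Chalykh, Feigin and Veselov \cite{CFV99}. The principle that non-integral couplings force reflection symmetry appears, for commuting operators, in the work of Taniguchi \cite{Tan04}.

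The scope of the results is limited in three ways. First, they are non-existence and uniqueness statements, and they say nothing against kernels given by integrals or by higher transcendental functions. Second, some non-integrality is needed: for a reduced root system with $k\equiv1$ the potential vanishes, and every function of $x-y$ solves \eqref{KId} with $H'=H$. Third, we do not treat the elliptic or relativistic systems.

The paper is organised as follows. Section \ref{Sec:Null} describes the characteristic hypersurfaces, and Section \ref{Sec:Sing} determines the possible singularities of a product that solves \eqref{KId}. We prove Thms.~\ref{Thm:Exc}--\ref{Thm:Rig} in Section \ref{Sec:Ker} and Thm.~\ref{Thm:QOp} in Section \ref{Sec:QOp}.

\section{Null hypersurfaces}\label{Sec:Null}
We equip $E=V\oplus V'$ with the form
\[
\ip{(x,y)}{(x',y')}=(x,x')-(y,y'),
\]
extended bilinearly to $E_\C$. Gradients and orthogonal complements refer to this form, and $W$ acts on the first summand. We write $\Box=\Delta_x-\Delta_y$ and $e^\gamma=\exp\ip{\gamma}{\cdot}$, so that $\nabla e^\gamma=\gamma e^\gamma$ and $\Box e^\gamma=\ip\gamma\gamma e^\gamma$.

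Any finite set of exponential polynomials lies in the group algebra $\C[L]$ of a lattice $L=M^{-1}(\Z R\oplus L')$, $M\in\mathbb N$. We fix such a lattice. Then $\C[L]$ is the coordinate ring of a torus $\T$, which is a quotient of $E_\C$. A \emph{hypersurface} is the zero set $Y\subset\T$ of an irreducible $f\in\C[L]$.

The \emph{walls} are the irreducible components of the sets $\{e^\alpha=1\}$, $\alpha\in R$, and of the polar set of $U'$. Each wall has a constant real normal $n$, which is either a root or an element of $V'$. Distinct walls with parallel normals are disjoint. We let $\Pi_\alpha$ denote the image in $\T$ of the hyperplane $(\alpha,x)=0$, and $s_n$ the orthogonal reflection along $n$.

The \emph{frequencies} of $f=\sum c_\gamma e^\gamma$ are the $\gamma$ with $c_\gamma\neq0$. We normalise the equation $f$ of a hypersurface $Y$ so that $0$ is a frequency. The real span $S=S(Y)\subset E$ of the frequencies then depends only on $Y$. Since Newton polytopes add under multiplication, we have the following fact.
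\begin{itemize}
\item[$(*)$] If $h\in\C[L]$ vanishes on $Y$ and all its frequencies are frequencies of $f$, then $h$ is a constant multiple of $f$.
\end{itemize}

\begin{lemma}\label{Lem:Span}
Let $Y=\{f=0\}$ be a hypersurface and $S=S(Y)$.
\begin{itemize}
\item[(i)] As $q$ ranges over a non-empty open subset of $Y$, the vectors $\nabla f(q)$ span $S_\C$.
\item[(ii)] Let $A$ be a linear map of $E$. If $f(q+tA\nabla f(q))=0$ for all $q\in Y$ and $t\in\C$, then $AS\perp S$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $\nabla f(q)\in S_\C$. If $v$ is orthogonal to all the vectors in (i), then $\partial_vf$ vanishes on $Y$. By $(*)$ it is a multiple of $f$, and it has no constant term. Hence $\partial_vf=0$, so $v\perp S$. This proves (i).

By (i), for generic $q\in Y$ a frequency $\gamma$ satisfies $\ip{\gamma}{A\nabla f(q)}=0$ only if $\gamma\perp AS$. Let $f_0$ be the sum of the terms of $f$ with $\gamma\perp AS$. Then $f_0(q)$ is the constant term of the exponential sum $t\mapsto f(q+tA\nabla f(q))$, so $f_0$ vanishes on $Y$. Since $f_0$ and $f$ have the same non-zero constant term, $(*)$ gives $f_0=f$. This proves (ii).
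\end{proof}

We call $Y$ \emph{null} if $\ip{\nabla f}{\nabla f}$ vanishes on $Y$. Walls are not null.

\begin{lemma}\label{Lem:Iso}
If $Y$ is null, then $S(Y)$ is totally isotropic.
\end{lemma}

\begin{proof}
The vector field $\nabla f$ is tangent to $Y$. Writing $\ip{\nabla f}{\nabla f}=hf$ and taking gradients, we get $2\,\partial_{\nabla f}\nabla f=h\nabla f$ on $Y$. So the integral curves of $\nabla f$ in $Y$ are straight, and Lemma \ref{Lem:Span}(ii) applies with $A=1$.
\end{proof}

Let $Y$ be null. We record some consequences of the lemma.
\begin{itemize}
\item Both $\Box f$ and $\ip{\nabla f}{\nabla f}$ vanish identically.
\item Both $f$ and $\nabla f$ are invariant under translations by $S_\C^\perp\supset S_\C$. In particular, $Y$ contains the line $q+\C\nabla f(q)$ for each smooth point $q$. We call these lines the \emph{generators} of $Y$.
\item We have $S\cap V=S\cap V'=0$. Thus $S$ is the graph of an isometry defined on a non-zero subspace $S_V\subset V$, and $w\in W$ satisfies $wS=S$ only if it fixes $S_V$ pointwise.
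\item We have $S^\perp+V'=E$. Thus a translation by an element of $S_\C^\perp$ moves any point of $Y$ to a point of $Y$ with $x=0$.
\end{itemize}

An irreducible subvariety $C$ of codimension one in $Y$ is called \emph{transversal} if $\nabla f(q)\notin T_qC$ at generic points $q\in C$.

\begin{lemma}\label{Lem:Exist}
Let $Y$ be null.
\begin{itemize}
\item[(i)] If a root $\alpha$ is not orthogonal to $S_V$, then $Y\cap\Pi_\alpha$ has a transversal component.
\item[(ii)] If $w\in W$ does not fix $S_V$ pointwise, then $wY\neq Y$, and $Y\cap wY$ has a transversal component.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z\neq Y$ be a hypersurface through a smooth point $q\in Y$ that does not contain the generator through $q$. Then each component of $Y\cap Z$ through $q$ is transversal. Indeed, a non-transversal component is invariant under the flow of $\nabla f$, and so contains that generator.

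In (i), Lemma \ref{Lem:Span}(i) and translation invariance give a point $q\in Y$ with $x=0$ and $\ip{\alpha}{\nabla f(q)}\neq0$. We take $Z=\Pi_\alpha$.

In (ii), $wS\neq S$, so $wY\neq Y$. Every point of $Y$ with $x=0$ lies on $wY$. Suppose that $wY$ contains the generators through all smooth points of this kind. Then $f(q+tw^{-1}\nabla f(q))=0$ for all $q\in Y$ with $x=0$, and by translation invariance for all $q\in Y$. Lemma \ref{Lem:Span}(ii) gives $w^{-1}S\perp S$. For $(\mu,\nu)\in S$ this says $(w^{-1}\mu,\mu)=(\nu,\nu)=(\mu,\mu)$, whence $w\mu=\mu$. This contradicts the hypothesis, so we may take $Z=wY$.
\end{proof}

\begin{lemma}\label{Lem:Two}
Let $Y$ be null and $C\subset Y$ transversal.
\begin{itemize}
\item[(i)] At most one null hypersurface $Y'=\{f'=0\}$ other than $Y$ contains $C$. For this one, $\ip{\nabla f}{\nabla f'}\neq0$ at generic points of $C$.
\item[(ii)] If a wall with normal $n$ contains $C$, then $\ip{n}{\nabla f}\neq0$ at generic points of $C$. If $Y'$ exists as well, then $S(Y')=s_nS(Y)$.
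\item[(iii)] If $\Pi_\alpha$ and a second wall contain $C$, then $S_V=\R\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q\in C$ be generic. The plane $P_q=(T_qC)^\perp$ contains the isotropic vector $\xi=\nabla f(q)$, and $\xi\notin P_q^\perp$. Hence $P_q$ is non-degenerate. It contains exactly two isotropic lines, neither of which is tangent to $C$. The only vectors in $P_q$ orthogonal to $\xi$ are the multiples of $\xi$.

Let $Z=\{h=0\}$ be any null hypersurface containing $C$. The space $S(Z)_\C^\perp$ is not contained in $T_qC$, for otherwise $P_q\subset S(Z)_\C$ would be totally isotropic. So the translates of $C$ by this space fill an open subset of $Z$. It follows that $\nabla h(q)\neq0$. It also follows, by Lemma \ref{Lem:Span}(i), that the values of $\nabla h$ on any non-empty open subset of $C$ span $S(Z)_\C$.

Now $\nabla h(q)$ spans one of the two isotropic lines in $P_q$, and the corresponding generators sweep out an open subset of $Z$. So $Z$ is determined by which line this is, and (i) follows.

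In (ii), $n$ is a non-isotropic vector in $P_q$. Hence $\ip n\xi\neq0$, and $s_n$ interchanges the two isotropic lines. Thus $\nabla f'(q)$ is proportional to $s_n\nabla f(q)$, and taking spans gives $S(Y')=s_nS(Y)$.

In (iii), the normal $n$ of the second wall is not parallel to $\alpha$, so $P_q=\C\alpha+\C n$ does not depend on $q$. Therefore $S$ is an isotropic line in $\R\alpha+\R n$. This forces $n\in V'$ and $S_V=\R\alpha$.
\end{proof}

\section{Singularities}\label{Sec:Sing}
Throughout this section $k$ is non-integral, $H'$ is any partner, and $K$ is a product \eqref{prod} that solves \eqref{KId}. We may assume that the $f_j$ are irreducible and define distinct hypersurfaces $Y_j$, and that $m_j\neq0$. We call $Y_j$ a \emph{factor} and $m(Y_j)=m_j$ its \emph{exponent}. For all other hypersurfaces we set $m(Y)=0$. With $\cU=U(x)-U'(y)$, the kernel identity reads
\begin{equation}\label{Ric}
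\Box\log K+\ip{\nabla\log K}{\nabla\log K}=\cU.
\end{equation}
The right-hand side has poles only on walls, and these are at most double.

\begin{lemma}\label{Lem:Ind}
Every pole of $r$ is null. A factor that is neither null nor a wall has exponent $1$. The exponent of each wall solves a quadratic equation determined by $\cU$, and $m(\Pi_\alpha)\in\{g_\alpha,1-g_\alpha\}$ for indivisible $\alpha$.
\end{lemma}

\begin{proof}
Suppose that $r$ has a pole of order $b\geq1$ on a hypersurface that is not null. Then $\ip{\nabla r}{\nabla r}$ has a pole of order $2b+2$ there, while all other terms in \eqref{Ric} have poles of order at most $b+2$. This is impossible.

Near a generic point of a hypersurface $\{f=0\}$ that is not a pole of $r$, we have $K=f^mu$ with $u$ holomorphic and non-zero. Then
\begin{equation}\label{Exp}
\cU=m(m-1)\frac{\ip{\nabla f}{\nabla f}}{f^2}+m\,\frac{\Box f+2\ip{\nabla f}{\nabla\log u}}{f}+\frac{\Box u}{u}.
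\end{equation}
The remaining claims follow by comparing double poles. On $\Pi_\alpha$ we use $\cU=(\alpha,\alpha)g_\alpha(g_\alpha-1)(\alpha,x)^{-2}+O(1)$.
\end{proof}

Next we show that symmetry is automatic.

\begin{lemma}\label{Lem:Sym}
The form $d\log K$ is $W$-invariant. Consequently $W$ permutes the factors and preserves their exponents, $r$ is $W$-invariant, and $\ell-w\ell\in\sum_jm_jL$ for all $w\in W$.
\end{lemma}

\begin{proof}
Let $\alpha$ be indivisible and put $t=(\alpha,x)$. Near a generic point of $\Pi_\alpha$ we have $K=t^mu$, with $u$ holomorphic and $m\notin\Z$. Since $\cU$ is invariant under $s_\alpha$, the function $t^m(u-u\circ s_\alpha)$ also solves \eqref{KId}. If it is non-zero, its leading power of $t$ is $m+j$ for some odd $j>0$. Comparing double poles as in \eqref{Exp} gives $(m+j)(m+j-1)=m(m-1)$. Then $m=(1-j)/2\in\Z$, a contradiction. So $u$ is $s_\alpha$-invariant, and hence so is the rational form $d\log K$.

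Taking residues shows that $W$ permutes the factors and preserves their exponents. Thus $wf_j$ is a monomial multiple of some $f_{j'}$, and
\[
d(wr-r)=\ell-w\ell-\sum_jm_j\gamma_j,\qquad\gamma_j\in L,
\]
where we identify linear forms with vectors. A function on $\T$ with constant differential is constant, so both sides vanish. The constant $wr-r$ is zero because $w$ has finite order.
\end{proof}

\begin{lemma}\label{Lem:Const}
The function $r$ is constant.
\end{lemma}

\begin{proof}
We first show that $r$ has no poles. Suppose that $r=a/f^b$ has a pole of order $b\geq1$ on $Y=\{f=0\}$. Then $Y$ is null, so $\Box f=\ip{\nabla f}{\nabla f}=0$. The coefficient of $f^{-2b-1}$ in \eqref{Ric} now gives $\ip{\nabla f}{\nabla a}=0$ on $Y$. Hence $a|_Y$ is constant along generators.

Choose a root $\alpha$ not orthogonal to $S_V$, and a transversal component $C$ of $Y\cap\Pi_\alpha$. By Lemma \ref{Lem:Two}(i), the poles of $r$ through $C$ are exactly $Y$ and $s_\alpha Y$. Near a generic point of $C$ we use coordinates $u=f$, $v=f\circ s_\alpha$ and further $s_\alpha$-invariant coordinates $\tau$. Then $r=h/(uv)^b$ with $h$ holomorphic, and $h=av^b$ on $u=0$. The generators through $C$ fill an open subset of $Y$, so $a|_Y$ is finite and non-zero at generic points of $C$. Therefore $h$ vanishes on $C$ to order at most $b$. Thus the lowest homogeneous part $r_0$ of $r$ in $(u,v)$ has degree $-d$ with $d\geq1$.

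Replace $(u,v)$ by $(\epsilon u,\epsilon v)$ in \eqref{Ric} and let $\epsilon\to0$. The only term of order $\epsilon^{-2d-2}$ is $2\ip{\nabla u}{\nabla v}\,\partial_ur_0\,\partial_vr_0$, and $\ip{\nabla u}{\nabla v}\neq0$ on $C$. So one of $\partial_ur_0$, $\partial_vr_0$ vanishes. By Lemma \ref{Lem:Sym}, $r_0$ is symmetric in $u$ and $v$, so both vanish. This contradicts $d\geq1$.

Hence $r\in\C[L]$. Suppose that $r$ is not constant, and let $B\neq0$ be the real span of its frequencies. In $B$, consider the convex hull of $0$ and the frequencies, and choose a facet that does not contain $0$. Let $F$ be the sum of the terms of $r$ on this facet; its frequencies span $B$. Choose $v\in E$ such that $\ip{\cdot}{v}\leq1$ on the hull, with equality exactly on the facet.

For generic $q$, the potential $\cU$ and the derivatives of $\log K-r$ stay bounded along $q+tv$ as $t\to+\infty$. So the coefficient of $e^{2t}$ in \eqref{Ric} gives $\ip{\nabla F}{\nabla F}=0$ identically. Then $\partial_{\nabla F}\nabla F=0$, and $F(q+t\nabla F(q))=F(q)$ for all $t$. The values of $\nabla F$ span $B_\C$. Taking constant terms in $t$ for generic $q$, we find that $F$ equals the sum of its terms with frequency in $B^\perp$. Thus $B$ is totally isotropic, and $B\cap V=B\cap V'=0$.

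But $B$ is $W$-stable. For $(\mu,\nu)\in B$ we get $(w\mu-\mu,0)\in B\cap V$ for all $w$, so $\mu=0$, and then $\nu=0$. This contradicts $B\neq0$.
\end{proof}

The key step is the following crossing rule.

\begin{lemma}\label{Lem:Cross}
Let $Y$ be a null factor and $C\subset Y$ transversal. Let $m'$ be the exponent of the second null hypersurface through $C$, with $m'=0$ if there is none. Then
\[
m'+\sum_{\Pi\supset C}m(\Pi)\in\Z,
\]
where the sum is over the walls that contain $C$.
\end{lemma}

\begin{proof}
Since $\Box f=\ip{\nabla f}{\nabla f}=0$ and $\cU$ has no pole on $Y$, Eq.~\eqref{Exp} gives the transport equation
\[
\ip{\nabla f}{\nabla\log u}=0\ \text{ on }Y,\qquad u=e^{\ell}\prod_{Y_j\neq Y}f_j^{m_j}.
\]
Let $q\in C$ be generic and $\xi=\nabla f(q)$. Near $q$, the other factors meet $Y$ only inside $C$, so none of them contains the generator $q+t\xi$. Restricting the transport equation to this line and taking the residue at $t=0$, we obtain
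\[
\sum_{Y_j\neq Y}m_j\operatorname{ord}_{t=0}f_j(q+t\xi)=0.
\]
By Lemma \ref{Lem:Two}, the order is $1$ for the second null hypersurface and for each wall through $C$. By Lemma \ref{Lem:Ind}, all other factors through $C$ have exponent $1$.
\end{proof}

\begin{proposition}\label{Prop:Fac}
Each null factor has its exponent in $\pm g_\alpha+\Z$ for some indivisible root $\alpha$. It is of the form $\{e^\gamma=\zeta\}$ with $\gamma=(\mu,\nu)$ and $|\mu|=|\nu|\neq0$, and
\begin{equation}\label{Orb}
W\mu\subset\{\mu,-\mu\}\cup\{s_\beta\mu:\beta\in R\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Y$ be a null factor with exponent $m$. Since $R$ is irreducible of rank at least two, there is an indivisible root $\alpha$ that is not orthogonal to $S_V$ and has $\R\alpha\neq S_V$. Take a transversal component of $Y\cap\Pi_\alpha$. It lies on no other wall, by Lemma \ref{Lem:Two}(iii). The second null hypersurface through it is $s_\alpha Y$, whose exponent is $m$. The crossing rule gives $m+m(\Pi_\alpha)\in\Z$. This proves the first claim, and in particular $m\notin\Z$.

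Now let $w\in W$ act non-trivially on $S_V$, and take a transversal component of $Y\cap wY$. As $m(wY)=m\notin\Z$, the crossing rule shows that it lies on a wall, with normal $n$, say. By Lemma \ref{Lem:Two}(ii), $wS=s_nS$. There are two cases.
\begin{itemize}
\item If $n$ is a root, then $s_nw$ preserves $S$, so $w=s_n$ on $S_V$.
\item If $n\in V'$, then $(w\mu,s_n\nu)\in S$ for all $(\mu,\nu)\in S$, and hence $wS_V=S_V$. The vectors $(w\mu-\mu,s_n\nu-\nu)$ lie in $S$ and have their second component in $\R n$. As $S\cap V=0$, they span at most a line.
\end{itemize}
In both cases, the restriction of $w-1$ to $S_V$ has rank at most one.

If $\dim S_V\geq2$, there are roots $\alpha,\beta$ that define linearly independent functionals on $S_V$. For $w=s_\beta s_\alpha$ we have
\[
\mu-w\mu=(\alpha^\vee,\mu)\,\alpha+(\beta^\vee,s_\alpha\mu)\,\beta,
\]
which has rank two on $S_V$. So $\dim S=1$. Being irreducible, $f$ is then a binomial, and the two cases above give \eqref{Orb}.
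\end{proof}

\begin{corollary}\label{Cor:Pair}
Let $\{e^{\gamma_1}=\zeta_1\}$ and $\{e^{\gamma_2}=\zeta_2\}$ be null factors with $\ip{\gamma_1}{\gamma_2}\neq0$. Then they intersect, and each component of the intersection lies on a wall whose normal belongs to $\R\gamma_1+\R\gamma_2$.
\end{corollary}

\begin{proof}
The isotropic vectors $\gamma_1,\gamma_2$ are linearly independent, so the intersection is non-empty. Each component is transversal, and the exponent of the second factor is not an integer. Now apply Lemma \ref{Lem:Cross}.
\end{proof}

\section{Kernel functions}\label{Sec:Ker}
We begin by reducing elementary functions to products. Write an elementary function as a sum of products $K_i$. Combining terms, we may assume that no ratio $K_i/K_j$ with $i\neq j$ is rational.

The $K_i$ are then linearly independent over the rational functions. Indeed, divide a shortest non-trivial relation by its first term and differentiate. The result is a shorter relation, so it is trivial, and the ratios of the terms in the original relation are constant. This contradicts our assumption.

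Since $(\Box-\cU)K_i$ is a rational multiple of $K_i$, each $K_i$ solves \eqref{KId} if their sum does. It therefore suffices to consider a single product $K$. By Lemmas \ref{Lem:Ind} and \ref{Lem:Const},
\begin{equation}\label{Form}
K=P\,e^{\ell}\prod_{Y_j\text{ a wall}}f_j^{m_j}\prod_{Y_j\text{ null}}f_j^{m_j},\qquad P\in\C[L].
\end{equation}
The equation of a wall involves only $x$ or only $y$. Hence $K$ has finite rank if it has no null factor.

\begin{lemma}\label{Lem:Orb}
Let $\mu\in V\setminus\{0\}$ satisfy \eqref{Orb}.
\begin{itemize}
\item[(i)] $R$ is not of type $F_4$, $E_6$, $E_7$ or $E_8$.
\item[(ii)] If $R$ is not of type $A$, then $-\mu\in W\mu$.
\item[(iii)] If $R=A_{N-1}$ with $N\neq4$, then $\mu$ is a real multiple of some $\epsilon_i$, where $(\epsilon_i,x)=x_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $n(\mu)\leq|R_+|$ be the number of positive roots not orthogonal to $\mu$. Then \eqref{Orb} gives $|W\mu|\leq n(\mu)+2$. The stabiliser of $\mu$ is a proper parabolic subgroup, so the orbit sizes can be read off from the orders of the Weyl groups \cite{Bou68}. The table lists the smallest size of a non-zero orbit, the value of $n(\mu)$ for orbits of that size, and a lower bound for all other sizes.
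\[
\begin{array}{c|cccc}
R&|R_+|&\text{smallest size}&n(\mu)&\text{other sizes}\\\hline
F_4&24&24&15&\geq48\\
E_6&36&27&16&\geq54\\
E_7&63&56&27&\geq112\\
E_8&120&240&57&\geq240
\end{array}
\]
In each row the smallest size exceeds $n(\mu)+2$, and the other sizes exceed $|R_+|+2$.

(ii) Outside type $A$, we have $-1\in W$ except in type $E_6$, which is excluded by (i), and in type $D_n$ with $n\geq5$ odd. In the latter case, $-\mu\notin W\mu$ means that all coordinates of $\mu$ are non-zero. Changing four signs then gives a point of $W\mu$ that is neither $\pm\mu$ nor of the form $s_\beta\mu$.

(iii) A reflection changes at most two coordinates. If $\mu$ has three distinct coordinates, the $3$-cycle on them changes three coordinates. It does not send $\mu$ to $-\mu$, as it has odd order. So the coordinates of $\mu$ take only two values. If both occur at least twice, a product of two transpositions changes exactly four coordinates. It must then send $\mu$ to $-\mu$, which forces $N=4$. Hence one of the values occurs only once.
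\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm:Exc}]
In case (a) there is no null factor, by Prop.~\ref{Prop:Fac} and Lemma \ref{Lem:Orb}(i).

In case (b), let $W'$ be the Weyl group of the partner. Lemma \ref{Lem:Sym} applies in both variables, so $W\times W'$ permutes the factors. Suppose that there is a null factor, with $\gamma_1=(\mu,\nu)$. Choose $w'\in W'$ such that $w'\nu$ is not parallel to $\nu$. The group $W$ contains the rotations through $\pi/3$ and $2\pi/3$. For at least one of them, say $w$, we have $(\mu,w\mu)\neq(\nu,w'\nu)$. Then $\gamma_2=(w\mu,w'\nu)$ belongs to a null factor, and $\ip{\gamma_1}{\gamma_2}\neq0$. The plane $\R\gamma_1+\R\gamma_2$ projects injectively to both $V$ and $V'$, so it contains no normal of a wall. This contradicts Cor.~\ref{Cor:Pair}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm:Rig}]
Now $H'=H$, so the results of Section \ref{Sec:Sing} apply in both variables.

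(a) Let $\{e^\gamma=\zeta\}$ be a null factor, with $\gamma=(\mu,\nu)$. By Lemma \ref{Lem:Orb}(ii), some element of $W\times W$ sends $\gamma$ to $-\gamma$. Hence $\{e^\gamma=\zeta^{-1}\}$ is a factor too. Choose a root $\alpha$ that is neither parallel nor orthogonal to $\mu$, and put $\gamma_2=(s_\alpha\mu,\nu)$. Then $\{e^{\gamma_2}=\zeta^{-1}\}$ is a factor, and $\ip{\gamma}{\gamma_2}\neq0$.

The plane $\R\gamma+\R\gamma_2$ meets $V$ in $\R\alpha$ and meets $V'$ in $0$. By Cor.~\ref{Cor:Pair}, each component of the intersection of $\{e^\gamma=\zeta\}$ with $\{e^{\gamma_2}=\zeta^{-1}\}$ lies on a wall with normal $\alpha$. On such a wall $e^{\gamma-\gamma_2}$ is a root of unity, because $\gamma-\gamma_2\in\mathbb Q\alpha$. On the intersection it equals $\zeta^2$. So $\zeta$ is a root of unity.

It follows that there are only countably many possibilities for the lattice $L$, for the walls and null factors in \eqref{Form}, and for their exponents. Averaging the last statement of Lemma \ref{Lem:Sym} over $W\times W$ gives $\ell\in|W|^{-2}\sum_jm_jL$, so $\ell$ also ranges over a countable set. Expanding $P$ in monomials proves (a).

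(b) We lift the factors to hyperplanes in $E_\C$. By Prop.~\ref{Prop:Fac} and Lemma \ref{Lem:Orb}(iii), the null ones have the form $x_i\mp y_j=a$, and at least one exists.

Both signs cannot occur. Otherwise, by symmetry, there are null factors with $\gamma_{1,2}=(\epsilon_1,\pm\epsilon_1)$. These vectors are not orthogonal, and their span contains no normal of a wall, since $\epsilon_1$ is not parallel to a root. This contradicts Cor.~\ref{Cor:Pair}. Replacing $y$ by $-y$ if necessary, we may assume that the null factors are $x_i-y_j=a$, where $a$ runs through a set $\mathcal A\subset\C$ that does not depend on $i,j$.

Let $a,a'\in\mathcal A$. By Cor.~\ref{Cor:Pair}, the intersection of $x_1-y_1=a$ and $x_2-y_1=a'$ lies on a wall with normal $\epsilon_1-\epsilon_2$. Hence $a-a'\in2\pi\ii\Z$.

Conversely, let $a\in\mathcal A$ and $n\in\Z$. The wall $x_1-x_2=2\pi\ii n$ has exponent $g$ or $1-g$, by \eqref{Exp}. Its intersection with $x_1-y_1=a$ is transversal and lies on no other wall. The second null hypersurface through this intersection is $x_2-y_1=a-2\pi\ii n$. By the crossing rule it is a factor, and its exponent is minus that of the wall, modulo $\Z$.

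Thus $\mathcal A$ is a full coset of $2\pi\ii\Z$. Letting $a$ and $n$ vary independently and using symmetry, we see that all null factors have the same exponent $m$ modulo $\Z$. We also see that all walls in $x$ have exponent $-m$ modulo $\Z$, and that $m\equiv\mp g$. The same argument applies to the walls in $y$.

With $c=\ii\pi-a$, all exponents of $K/Q_c^{\pm1}$ are therefore integers. So this quotient is $e^{\ell'}$ times a rational function, for some linear form $\ell'$. Its logarithmic derivative is invariant under $W\times W$, and averaging as in (a) gives $\ell'\in\mathbb QL$. Hence the quotient is rational.
\end{proof}

\section{$Q$-operators}\label{Sec:QOp}
It remains to prove Thm.~\ref{Thm:QOp}. Let $\cQ\in\mathcal E$ have kernel $Q$. For $\varphi,\psi\in C_0^\infty(G)$ we have $(\cQ H\varphi,\psi)=(\cQ\varphi,H\psi)$ in $L^2(G)$. Integrating by parts shows that $Q$ solves \eqref{KId} with $H'=H$.

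Suppose first that $R$ is exceptional. By the proof of Thm.~\ref{Thm:Exc}, near some point $Q$ is a finite sum of functions \eqref{Form} without null factors. No wall meets $G\times G$, so each of these functions is a finite sum of terms $a(x)b(y)$ with $a,b$ real analytic on $G$. By analytic continuation, $Q$ has this form on all of $G\times G$.

Thus $\cQ$ maps the dense subspace $C_0^\infty(G)$ into a finite-dimensional space, and so has finite rank. Its range is invariant under all $e^{\ii tH}$. If the range were non-zero, it would contain an eigenvector of $H$. As there is none, $\cQ=0$. This proves (a).

Now suppose only that $R$ is not of type $A$, and let $K_1,K_2,\ldots$ be the products from Thm.~\ref{Thm:Rig}(a). Fix a point $q_0\in G\times G$ outside their countably many singular hypersurfaces. Near some point, $Q$ is a finite linear combination of branches of the $K_i$. We continue this relation to $q_0$ within a complex neighbourhood of $G\times G$. Different branches of a product are proportional, so the germ of $Q$ at $q_0$ lies in the span of fixed germs of the $K_i$. Since this germ determines $\cQ$, the space $\mathcal E$ has at most countable dimension.

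It follows that $\mathcal E$ is a countable union of finite-dimensional subspaces. Given a weakly real analytic family $\cQ^{(c)}\in\mathcal E$, one of these subspaces, $\mathcal E_0$ say, contains $\cQ^{(c)}$ for uncountably many $c$. Every weakly continuous linear functional that vanishes on $\mathcal E_0$ then vanishes on the whole family, by analyticity. As $\mathcal E_0$ is weakly closed, it contains the family, and also all weak integrals $\int e^{\ii zc}\cQ^{(c)}dc$.

Finally, the operators $\cQ_z$ with $z>0$ are linearly independent. Indeed, the meromorphic function $\phi_z$ in \eqref{phi} has a pole along the hyperplane $(\omega,p)=z+\ii a$, whereas $\phi_{z'}$ has no pole along it for $0<z'\neq z$. So at most countably many of the $\cQ_z$ belong to $\mathcal E$, and they do not all belong to one finite-dimensional space. This completes the proof of Thm.~\ref{Thm:QOp}.

\end{document}
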